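\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GP}{\mathcal{GP}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{pennerconst*}{Penner's Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Density of Galois conjugates from six curves]{Six curves
  suffice for the density of Galois conjugates of pseudo-Anosov
  stretch factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

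\begin{abstract}
  We give a short proof of Strenner's theorem that, on every
  orientable surface of complexity at least three, the Galois
  conjugates of the stretch factors produced by Penner's construction
  are dense in the complex plane. Since one can pass to powers, a
  single sequence of conjugates suffices, provided it stays off the
  unit circle and converges to a point of the circle that is not a
  root of unity. We find such a sequence using six curves and one
  $3\times 3$ determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be the compact connected orientable surface with genus
$g$ and $n$ boundary components, and let $\xi(S)=3g-3+n$ be its
complexity. The stretch factor of a pseudo-Anosov element of the
mapping class group $\Mod(S)$ is an algebraic integer $\lambda>1$
\cite{Thurston88}, so one can ask where its Galois conjugates may lie.
The purpose of this note is to give a simpler proof of the following
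answer \cite[Theorem 1.1]{StrennerDense}.

\begin{theorem}[Strenner]\label{thm:main}
  Whenever $\xi(S)\ge 3$, every complex number is a limit of Galois
  conjugates of stretch factors of pseudo-Anosov elements of
  $\Mod(S)$.
\end{theorem}

Below we state the more precise result that we prove, discuss earlier
work, and outline the argument.

\subsection*{Construction of pseudo-Anosov mapping classes}
Curves are simple, closed, essential and nonperipheral, and are
considered up to isotopy. Two curves \emph{cross} if their geometric
intersection number $i(\cdot,\cdot)$ is positive. A \emph{multicurve}
is a set of curves no two of which cross. A set of curves \emph{fills}
$S$ if every curve crosses one of its members. For ordered sets of
curves $A$ and $B$, we write $i(A,B)$ for the matrix of intersection
numbers.

We use the following theorem of Penner \cite{Penner88}. For the
formula for the stretch factor, see also \cite[Th\'eor\`eme
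5.4]{Fathi92} and, in the present notation, \cite[Section
2.1]{ShinStrenner15}.

\begin{pennerconst*}
  Suppose $C=\{c_1,\dots,c_\ell\}$ fills $S$ and is the union of two
  multicurves $A$ and $B$. Let $\tau_j$ be the Dehn twist $T_{c_j}$ if
  $c_j\in A$ and its inverse if $c_j\in B$. Then every positive word
  in $\tau_1,\dots,\tau_\ell$ containing all $\ell$ letters is
  pseudo-Anosov. Its stretch factor is the Perron--Frobenius
  eigenvalue of the same word in the matrices
  \[
    Q_j=I+D_j\Omega,
  \]
  where $\Omega=i(C,C)$ and the only nonzero entry of $D_j$ is a $1$
  in position $(j,j)$.
\end{pennerconst*}

As in \cite{StrennerDense}, let $\GP(C)$ consist of the Galois
conjugates of the stretch factors of all such words. We only need
multicurves $A=\{a_1,a_2,a_3\}$ and $B=\{b_1,b_2,b_3\}$ with three
components each, and the powers of the words
\begin{equation}\label{eq:fk}
  f_k=T_{b_3}^{-k}\,T_{a_2}^{k}\,T_{b_1}^{-k}\,
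      T_{a_3}^{k}\,T_{b_2}^{-k}\,T_{a_1}^{k}.
\end{equation}

\begin{theorem}\label{thm:six}
  If $\xi(S)\ge 3$, then there are multicurves $A=\{a_1,a_2,a_3\}$ and
  $B=\{b_1,b_2,b_3\}$ whose union $C$ fills $S$, such that the Galois
  conjugates of the stretch factors of the maps $f_k^m$, $k,m\ge 1$,
  are dense in $\CC$. In particular, $\overline{\GP(C)}=\CC$.
\end{theorem}

This implies Theorem~\ref{thm:main}, as well as its refinement to
Penner's construction with a fixed collection of curves \cite[Theorem
1.2]{StrennerDense}.

\subsection*{Relation to Strenner's proof}
The only earlier proof we know of is the one in \cite{StrennerDense}.
It starts from two results of \cite{StrennerDegrees}: limits of
conjugates are described by compositions of projections along closed
paths in a graph, and this description is invariant under homotopy of
the path. Cross-ratios of intersection numbers are then used to show
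that, on an invariant plane, these compositions form a dense subgroup
of $\mathrm{GL}_2^+(\mathbb{R})$. The path, and with it the word in
the Dehn twists, changes with the number to be approximated.

Our main observation is that only one number has to be approximated in
this way, since taking powers does the rest. One explicit word then
suffices, and its characteristic polynomial can be written down. The
projections, the homotopy invariance, the cross-ratios and the dense
subgroup are no longer needed. In particular we neither use nor
reprove Strenner's intermediate criterion on ``rich'' collections of
curves.

Three devices are borrowed. Raising all twists of a word to a large
power, and excluding factors of the characteristic polynomial by
bounding their coefficients, come from \cite{StrennerDegrees}.
Producing $B$ from $A$ by a multitwist comes from \cite[Section
4]{StrennerDense}. We prove what we need about each of them. Besides
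Penner's construction, we quote only two standard facts about curves,
which are stated in Section~\ref{sec:curves}.

\subsection*{Related results}
Shin and Strenner \cite{ShinStrenner15} proved that $\GP(C)$ never
meets the unit circle, and asked whether such conjugates can approach
the circle or even be dense in $\CC$. Our argument shows that the two
questions are nearly the same. The case of their theorem that we need
is reproved in Lemma~\ref{lem:charpoly}. The determinant formula in
that lemma is an instance of a classical identity for Coxeter elements
\cite{Howlett82}; for the connection between these and Penner's
construction, see \cite{HironakaLiechti,Liechti}.

\subsection*{Low complexity cases}
The bound $\xi(S)\ge 3$ is sharp: on smaller surfaces every conjugate
of a stretch factor is real or has modulus one \cite[Section
1]{StrennerDense}.

\subsection*{Sketch of the proof}
In Section~\ref{sec:circle} we assume that $i(A,B)$ is symmetric with
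small positive determinant. We show that the stretch factors of the
$f_k$ have conjugates $\theta_k$ that lie off the unit circle and
converge to a point of infinite order on it. Multiplication by
$\theta_k$ is then almost an irrational rotation, but it slowly
changes the modulus. In Section~\ref{sec:powers} we deduce that the
powers of the $\theta_k$ are dense. In Section~\ref{sec:curves} we
construct $A$ and $B$.

\section{Galois conjugates near the unit circle}
\label{sec:circle}

This section produces the one sequence of conjugates that we need. Its
hypothesis is the following condition on six curves.

\begin{definition}\label{def:balanced}
  A pair of multicurves $A=\{a_1,a_2,a_3\}$ and $B=\{b_1,b_2,b_3\}$
  with intersection matrix $N=(n_{jl})=i(A,B)$ is \emph{balanced} if
  \begin{itemize}
  \item $A\cup B$ fills $S$,
  \item $N$ is symmetric,
  \item $0<\det N<n_{12}n_{13}n_{23}$.
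  \end{itemize}
\end{definition}

Fix a balanced pair, and let $\lambda_k$ be the stretch factor of the
map $f_k$ in \eqref{eq:fk}. Put
\[
  p=n_{12}n_{13}n_{23},\qquad \delta=\frac{\det N}{p},\qquad
  q(x)=x^2-(2-\delta)x+1.
\]
Since $0<\delta<1$, the roots $\zeta,\bar\zeta$ of $q$ lie on the unit
circle. Their sum $2-\delta$ is rational but not an integer, so they
are not algebraic integers. In particular, $\zeta$ is not a root of
unity.

\begin{theorem}\label{thm:circle}
  For all large $k$ one can choose a number $\theta_k$ so that
  $\theta_k$ and $\theta_k^{-1}$ are Galois conjugates of $\lambda_k$,
  $|\theta_k|\ne 1$, and $\theta_k\to\zeta$ as $k\to\infty$.
\end{theorem}

Number the curves in the order in which their twists are applied:
\[
  (c_1,\dots,c_6)=(a_1,b_2,a_3,b_1,a_2,b_3).
\]
Then $\lambda_k$ is the Perron--Frobenius eigenvalue of
$M_k=Q_6^k\cdots Q_1^k$. Let $u_k(x)\in\ZZ[x]$ be the characteristic
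polynomial of $M_k$, and write $\Omega=L+L^T$ with $L$ strictly lower
triangular.

\begin{lemma}\label{lem:charpoly}
  We have
  \begin{equation}\label{eq:charpoly}
    u_k(x)=\det\bigl((x-1)I-k(xL+L^T)\bigr).
  \end{equation}
  Consequently,
  \begin{enumerate}[(i)]
  \item $u_k(x)=x^6u_k(1/x)$, and in particular $u_k(0)=1$;
  \item $u_k$ has no root on the unit circle, except possibly $1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  As $\Omega$ has zero diagonal, $Q_j^k=I+kD_j\Omega$. This matrix
  changes only the $j$th coordinate of a vector. Let $\ww=M_k\vv$. At
  the moment when $Q_j^k$ is applied, the coordinates before the $j$th
  are already those of $\ww$, and the others are still those of $\vv$.
  Hence $\ww=\vv+kL\ww+kL^T\vv$, that is, $(I-kL)M_k=I+kL^T$. So the
  matrix
  \[
    W(x)=(x-1)I-k(xL+L^T)
  \]
  equals $(I-kL)(xI-M_k)$. Since $\det(I-kL)=1$, we obtain
  \eqref{eq:charpoly}.

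  For (i), let $J=\diag(1,-1,1,-1,1,-1)$. The $c_j$ alternate between
  $A$ and $B$, so $JLJ=-L$. Therefore $JW(x)^TJ=-xW(1/x)$, and we take
  determinants.

  For (ii), suppose $u_k(\eta^2)=0$ with $|\eta|=1$. Then
  \[
    \bar\eta\,W(\eta^2)=(\eta-\bar\eta)I-k(\eta L+\bar\eta L^T)
  \]
  is singular. The purely imaginary number $\eta-\bar\eta$ is thus an
  eigenvalue of a Hermitian matrix. So it is zero, and $\eta^2=1$.
\end{proof}

\begin{lemma}\label{lem:limit}
  As $k\to\infty$, we have $k^{-6}u_k(x)\to -p^2x\,q(x)^2$
  coefficientwise.
\end{lemma}

\begin{proof}
  By \eqref{eq:charpoly}, the limit is $\det(xL+L^T)$. The
  $(j,l)$-entry of $xL+L^T$ is $i(c_j,c_l)$, multiplied by $x$ if
  $j>l$. Listing its rows and columns in the order
  $a_1,a_2,a_3,b_1,b_2,b_3$ turns this matrix into
  \[
    \begin{pmatrix}
      0 & P(x)\\
      xP(1/x)^T & 0
    \end{pmatrix},
    \quad\text{where}\quad
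    P(x)=
    \begin{pmatrix}
      n_{11} & n_{12} & n_{13}\\
      xn_{21} & xn_{22} & n_{23}\\
      n_{31} & xn_{32} & n_{33}
    \end{pmatrix}.
  \]
  The polynomial $\det P(x)$ is quadratic, with leading coefficient
  $n_{13}n_{21}n_{32}$ and constant term $n_{12}n_{23}n_{31}$. Both
  equal $p$, because $N$ is symmetric. Its value at $1$ is
  $\det N=p\delta$. Hence $\det P(x)=p\,q(x)$, and
  \[
    \det(xL+L^T)=-p^2x^3q(x)q(1/x)=-p^2x\,q(x)^2.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
  By Lemma~\ref{lem:limit} and Rouch\'e's theorem, five of the six
  roots of $u_k$, counted with multiplicity, converge to
  $0,\zeta,\zeta,\bar\zeta,\bar\zeta$. The product of all six is $1$.
  So the sixth root tends to infinity, and it is $\lambda_k$ when $k$
  is large.

  We claim that $u_k$ is irreducible over $\QQ$ for large $k$.
  Otherwise, infinitely many $u_k$ have a nonconstant monic factor in
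  $\ZZ[x]$ whose roots are among the five convergent ones. These
  factors have bounded degrees and coefficients, so one polynomial
  $w$ occurs infinitely often. Each root of $w$ must then be $0$,
  $\zeta$ or $\bar\zeta$. But $0$ is not a root of $u_k$, and
  $\zeta,\bar\zeta$ are not algebraic integers. This contradiction
  proves the claim.

  Choose roots $\theta_k$ of $u_k$ with $\theta_k\to\zeta$. By
  Lemma~\ref{lem:charpoly}(i), $\theta_k^{-1}$ is a root as well, so
  both are conjugates of $\lambda_k$ for large $k$. Since $\zeta\ne1$,
  Lemma~\ref{lem:charpoly}(ii) gives $|\theta_k|\ne 1$ for large $k$.
\end{proof}

\section{Approximation of complex numbers by powers}
\label{sec:powers}

We now pass from the single limit point $\zeta$ to the whole plane.

\begin{theorem}[Density for balanced pairs]\label{thm:criterion}
  For a balanced pair, the Galois conjugates of the stretch factors of
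  the maps $f_k^m$, $k,m\ge1$, are dense in $\CC$.
\end{theorem}

This rests on an elementary lemma.

\begin{lemma}\label{lem:powers}
  Suppose that $|\zeta|=1$ and $\zeta$ is not a root of unity. If
  $\theta_k\to\zeta$ and $|\theta_k|\ne 0,1$ for all $k$, then the set
  $E$ of all powers $\theta_k^m$ with $m\in\ZZ\setminus\{0\}$ is dense
  in $\CC$.
\end{lemma}

\begin{proof}
  Fix $r>0$ with $r\ne 1$. The numbers $\log|\theta_k|$ are nonzero
  and tend to $0$, so there are integers $m_k$ with
  $|\theta_k|^{m_k}\to r$. Necessarily $|m_k|\to\infty$. After passing
  to a subsequence, $\theta_k^{m_k}$ converges to some $z$ with
  $|z|=r$. For each fixed $j\in\ZZ$, it follows that
  \[
    z\zeta^j=\lim_{k\to\infty}\theta_k^{m_k+j}\in\overline{E}.
  \]
  The points $z\zeta^j$ are dense in the circle of radius $r$ about
  the origin. So $\overline{E}$ contains this circle for every
  positive $r\ne1$, and therefore $\overline{E}=\CC$.
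\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
  Take $\theta_k$ as in Theorem~\ref{thm:circle}. For $m\ge 1$, the
  numbers $\theta_k^m$ and $\theta_k^{-m}$ are Galois conjugates of
  $\lambda_k^m$, which is the stretch factor of $f_k^m$. They form a
  dense set by Lemma~\ref{lem:powers}.
\end{proof}

\section{Construction of balanced pairs of multicurves}
\label{sec:curves}

It remains to find the six curves.

\begin{proposition}\label{prop:balanced}
  Every $S$ with $\xi(S)\ge 3$ carries a balanced pair of multicurves.
\end{proposition}

We use two standard facts. First, every surface $Y$ with
$\xi(Y)\ge 1$ is filled by some pair of curves; see \cite[Lemma
3.1]{AougabTaylor14} for explicit pairs. Second, let $\{d_j\}$ be a
multicurve and $T=\prod_j T_{d_j}^{s_j}$ with all $s_j>0$. Then for
curves $a$ and $c$,
\begin{equation}\label{eq:twist}
  i(c,T(a))=\sum_j s_j\,i(c,d_j)\,i(a,d_j)
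  \qquad\text{whenever } i(a,c)=0.
\end{equation}
Indeed, for arbitrary $a$ and $c$ the two sides differ by at most
$i(a,c)$ \cite[Proposition 3.4]{FarbMargalit12}.

Note also that each member $d$ of a multicurve has a \emph{dual
  curve}, meaning a curve that crosses $d$ and no other member. To
find one, extend the multicurve to a pants decomposition and cut along
all of its curves except $d$. The piece containing $d$ is a one-holed
torus or a four-holed sphere, and any other curve in that piece will
do.

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
  Begin with a multicurve $\{d_2,d_3\}$ chosen as follows. If
  $g\ge 2$, take two curves with connected complement. If $g=1$, take
  a nonseparating curve and a curve that cuts off a pair of pants
  containing two components of $\partial S$. If $g=0$, take two curves
  of the latter kind. Cut along $d_2$ and $d_3$ and discard these
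  pairs of pants. What remains is a connected surface $Y$ with
  $\xi(Y)=\xi(S)-2\ge 1$.

  Let $a_1$ and $d_1$ be curves that fill $Y$. A curve of $S$ crossing
  neither of them can be isotoped off $Y$, into a discarded pair of
  pants or an annulus around $d_2$ or $d_3$. Hence
  \begin{equation}\label{eq:star}
    \text{every curve other than $d_2$ and $d_3$ crosses $a_1$ or
      $d_1$.}
  \end{equation}

  Let $a_2$ be dual to $d_2$ in the multicurve $\{a_1,d_2,d_3\}$. Then
  let $a_3$ be dual to $d_3$ in the multicurve $\{a_1,a_2,d_3\}$. Now
  $A=\{a_1,a_2,a_3\}$ and $D=\{d_1,d_2,d_3\}$ are multicurves, and
  $G=i(A,D)$ is lower triangular with positive diagonal. The curves
  $a_2$ and $a_3$ differ from $d_2$ and $d_3$, as each crosses one of
  these, and they do not cross $a_1$. By \eqref{eq:star} they cross
  $d_1$, so the first column of $G$ is positive.

  Pick an integer $s>\det G$, and define $B=\{b_1,b_2,b_3\}$ by
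  \[
    b_j=T_{d_1}^{s}T_{d_2}T_{d_3}(a_j).
  \]
  By \eqref{eq:twist},
  \[
    N=i(A,B)=G\,\diag(s,1,1)\,G^T.
  \]
  This matrix is symmetric. Its entries are at least $s$, because the
  first column of $G$ is positive. Therefore
  \[
    0<\det N=s(\det G)^2<s^3\le n_{12}n_{13}n_{23}.
  \]

  To see that $A\cup B$ fills $S$, let $c$ be a curve crossing no
  member of $A$. Then $c$ is neither $d_2$ nor $d_3$, so it crosses
  $d_1$ by \eqref{eq:star}. Now \eqref{eq:twist} gives
  $i(c,b_1)\ge s\,i(c,d_1)\,i(a_1,d_1)>0$.
\end{proof}

The main results follow at once.

\begin{proof}[Proof of Theorems~\ref{thm:six} and~\ref{thm:main}]
  Apply Theorem~\ref{thm:criterion} to the pair $A,B$ given by
  Proposition~\ref{prop:balanced}. All the maps $f_k^m$ come from
  Penner's construction with $C=A\cup B$, so
  $\overline{\GP(C)}=\CC$.
\end{proof}

\end{document}
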